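\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\ptr{/\!/}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}
\title[Elliptic estimates under a lower Ricci bound]{Schauder and Calder\'on--Zygmund Estimates under a Lower Ricci Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
For elliptic systems with variable coefficients on a Riemannian manifold, we prove $C^1$ and Schauder estimates in which the geometry enters only through a lower bound on the Ricci curvature. Under the same bound, every elliptic operator with Lipschitz coefficients is comparable to the Laplacian in $L^p$ for all $1<p<\infty$, although the Calder\'on--Zygmund inequality for the full Hessian fails for $p>2$. The Dini condition in the $C^1$-estimate is sharp, even for a single equation in non-divergence form. Differential forms are treated as well. The proofs rest on a commutator estimate for the Hodge Laplacian which contains no curvature.
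\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq2$, with distance $\rho$, Levi-Civita connection $\nabla$, codifferential $\delta$ and Laplacian $\Delta=-(d\delta+\delta d)$. Functions and forms will take values in $\R^m$. A field $A$ of endomorphisms of $T^*M\otimes\R^m$ defines operators in divergence and in non-divergence form,
\[
L_Au:=-\delta(A\,du),\qquad L'_Au:=\sum_i\iota_{e_i}A\nabla_{e_i}du,
\]
where $\{e_i\}$ is an orthonormal basis. We call $A$ \emph{$\lambda$-elliptic} if $\langle A\xi,\xi\rangle\geq\lambda|\xi|^2$ and $|A\xi|\leq\lambda^{-1}|\xi|$ for all $\xi$. No symmetry is required. Let $L$ be either operator, with $A$ being $\lambda$-elliptic. Let $D_0\subset D$ be regular domains, that is, relatively compact open sets with non-empty smooth boundary, and assume $\Ric\geq-K$ on $D$ for some $K\geq0$. We will show that for all $r\leq\rho(D_0,\partial D)$ with $Kr^2\leq1$,
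\begin{equation}\label{eq:main}
\sup_{D_0}|du|\leq C\exp\left(C\int_0^r\frac{\omega(s)}s\,ds\right)\left(\frac1r\sup_D|u|+r\sup_D|Lu|\right),
\end{equation}
where $C$ depends only on $n$, $m$ and $\lambda$ (see Theorem \ref{thm:main}, which also allows a drift). Here $\omega$ is the modulus of continuity of $A$, defined in \eqref{eq:omega}. Up to a constant, $\omega(s)$ is at most the change of $A$ under parallel transport along curves of length $s$. It is also at most the root mean square change of $A$ along Brownian paths stopped on leaving a ball of radius $s$.

For $A=\id$, inequality \eqref{eq:main} is the estimate of Cheng, Thalmaier and Thompson \cite{CTT}, whose constant is explicit and who removed the sectional curvature from an earlier result of G\"uneysu and Pigola \cite{GP1}. For general $A$ there are two classical routes. One can regard $A$ as a new metric. This needs $m=1$ and a bound on the Ricci curvature of the new metric, which involves two derivatives of $A$. Or one can use Schauder theory in charts, which needs control of the sectional curvature or the injectivity radius. From a lower Ricci bound alone, Saloff-Coste \cite{SC} obtained Harnack and H\"older estimates for scalar equations in divergence form. At the level of gradients, the closest result known to us is due to Peng, Zhang and Zhu \cite[Theorem 1.8]{PZZ}. They bound the gradient at a point where the coefficients of a scalar equation are Dini asymptotic to those of a fixed cone of nonnegative curvature. See also \cite{JL} for $L^p$ gradient estimates under perturbations of the metric at infinity, and \cite{SV} for equations of $p$-Laplace type. To our knowledge, \eqref{eq:main} is new even for a single equation with Lipschitz coefficients.

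A lower Ricci bound gives no modulus of continuity for $|du|$, even when $u$ is harmonic \cite{DN}. The Schauder estimate survives nonetheless, once affine functions are replaced by harmonic ones. If $\omega(s)\leq s^\alpha$, then on each ball of radius $s$ the form $du$ is uniformly within $O(s^\alpha)$ of the differential of a harmonic function (Theorem \ref{thm:main}). In $\R^n$ this is the usual $C^{1,\alpha}$-estimate. Section \ref{sec:forms} extends \eqref{eq:main} to differential forms.

In divergence form, continuity of $A$ does not imply a gradient bound even in $\R^n$ \cite{JMS}. In non-divergence form it does so in $\R^n$, but not under a lower Ricci bound: Proposition \ref{prop:sharp} shows that no concave modulus violating the Dini condition is sufficient. The same example shows that it is not enough to test the continuity of $A$ along minimizing geodesics.

Our second result concerns integral estimates. The study of the Calder\'on--Zygmund inequality $\|\nabla du\|_{L^p}\leq C(\|\Delta u\|_{L^p}+\|u\|_{L^p})$ on complete manifolds was begun in \cite{GP2}. Under a lower Ricci bound it holds for $1<p\leq2$ \cite{CCT} and can fail for every $p>2$ \cite{DN,HMRV}. Positive results for $p>2$ require more, such as control of the full curvature tensor \cite{CCT,HW} or of the injectivity radius \cite{MMPV}. In Section \ref{sec:int} we prove that a lower Ricci bound is enough for all $1<p<\infty$ if the Hessian is contracted with a Lipschitz tensor. For bounded $A$ with bounded $\nabla A$,
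\begin{equation}\label{eq:cz}
\|Lu\|_{L^p(M)}\leq C\left(\|\Delta u\|_{L^p(M)}+\|u\|_{L^p(M)}\right),\qquad u\in C_c^\infty(M),
\end{equation}
and if $A$ is elliptic then $L$ and $\Delta$ can be interchanged (Theorem \ref{thm:cz}). Lipschitz continuity cannot be replaced by H\"older continuity here (Proposition \ref{prop:sharp2}).

Applied to a change of metric, these results give the following stability statement. It makes no assumption on the curvature of the new metric.

\begin{cor}\label{cor:stab}
Suppose $\Ric\geq-K$ on $(M,g)$ and let $\tilde g$ be a smooth metric with $\lambda g\leq\tilde g\leq\lambda^{-1}g$ and modulus of continuity $\omega$.
\begin{enumerate}[\rm(i)]
\item If $Kr^2\leq1$, then every positive $\tilde g$-harmonic function $u$ on $B_r(x)$ satisfies the Cheng--Yau estimate
\[
|d\log u|(x)\leq\frac Cr\exp\left(C\int_0^r\frac{\omega(s)}s\,ds\right),\qquad C=C(n,\lambda).
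\]
\item If $\nabla\tilde g$ is bounded, then the Laplacians of $g$ and $\tilde g$ have the same domain in $L^p$ for every $1<p<\infty$.
\end{enumerate}
\end{cor}

\subsection{}
The idea is easiest to see when $A$ is parallel. By a theorem of Chern \cite{Chern}, see also \cite{Lich}, the Hodge Laplacian then commutes with $A$, so $\Delta$ commutes with $L_A$. If $L_Au=0$, then $\Delta u,\Delta^2u,\dots$ are solutions too, and energy estimates bound all of them locally in $L^2$. It follows that $\Delta u$ is locally bounded, and hence so is $du$. Thus powers of $\Delta$ do the work that partial derivatives do for a system with constant coefficients.

In general the coefficients cannot be frozen, as there may be no parallel tensor near $A$. Commuting $\Delta$ with $A$ then produces the term $[\Ric,A]$, about which a one-sided bound on $\Ric$ appears to say nothing. However, for a symmetric $2$-tensor the Ricci identity reads
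\[
\nabla_i\nabla_jA_{ik}-\nabla_j\nabla_iA_{ik}=\Ric_{jl}A_{lk}+\langle R(e_i,e_j)e_l,e_k\rangle A_{il},
\]
and the last term is symmetric in $j$ and $k$. Therefore
\[
[\Ric,A]_{jk}=\nabla_i\nabla_jA_{ik}-\nabla_j\nabla_iA_{ik}-\nabla_i\nabla_kA_{ij}+\nabla_k\nabla_iA_{ij}.
\]
After one integration by parts only $\nabla A$ remains. The argument for parallel $A$ can thus be run at each scale with an error of the size of $\omega$, and the errors can be summed by an iteration of Campanato type. Since a system has no associated diffusion, we use energy estimates in place of the Bismut formulae of \cite{CTT}, and we do not compute the constants.

\section{Main results}\label{sec:main}

\subsection{}
Tensors carry the Hilbert--Schmidt norm. Constants $C$ depend only on $n$, $m$, $\lambda$ and on any parameters shown as subscripts. For a smooth tensor field $T$ on a ball $B$ of radius $s$, let $[T]_B\in[0,\infty]$ be the least number such that
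\[
\int|\nabla T|^2\phi^2\leq[T]_B^2\int\left(|d\phi|^2+s^{-2}\phi^2\right)\qquad\text{for all }\phi\in C_c^\infty(B;\R).
\]
Clearly $[T]_B\leq s\sup_B|\nabla T|$, and $[T]_B$ does not increase on passing to a smaller ball. The \emph{modulus of continuity} of a bounded tensor field $A$ on $D$ is the nondecreasing function
\begin{equation}\label{eq:omega}
\omega(r):=\sup_B\,\inf_T\Big(\sup_B|A-T|+[T]_B\Big),
\end{equation}
where $B\subset D$ runs over the balls of radius at most $r$ and $T$ over the smooth fields on $B$. The first lemma compares $\omega$ with more familiar quantities. In it, $X(y)$ is a Brownian motion starting at $y$, and $\ptr$ denotes ordinary or stochastic parallel transport of tensors.

\begin{lemma}\label{lem:modulus}
Suppose $A$ is continuous on $\overline D$ and $\kappa>0$. Then $\omega(r)\leq C\kappa$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $|\ptr_\gamma^{-1}A(\gamma(1))-A(\gamma(0))|\leq\kappa$ for all piecewise smooth curves $\gamma$ in $D$ of length $\ell(\gamma)\leq r$;
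\item $\E|\ptr_\tau^{-1}A(X_\tau(y))-A(y)|^2\leq\kappa^2$ whenever $\tau$ is the exit time from a ball $B\subset D$ of radius at most $r$ and $y\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N$ be the rank of the tensor bundle. For a unit tensor $e$ at $y$ set
\[
F(y,e)=\inf_{\gamma(0)=y}\Big\{\langle A(\gamma(1)),\ptr_\gamma e\rangle+\frac\kappa r\,\ell(\gamma)\Big\},\qquad T(y)=N\fint_{|e|=1}F(y,e)\,e\,de.
\]
Along any curve in $D$ the field $A$ changes by at most $(1+\ell(\gamma)/r)\kappa$. Hence $|F(y,e)-\langle A(y),e\rangle|\leq\kappa$ and $|T-A|\leq N\kappa$. Concatenating curves gives $|F(\gamma(1),\ptr_\gamma e)-F(\gamma(0),e)|\leq\kappa\ell(\gamma)/r$. So $T$ is locally Lipschitz with $|\nabla T|\leq N\kappa/r$. Mollification and a partition of unity make $T$ smooth, with an arbitrarily small loss in both bounds.

(b) The field $T(y)=\E[\ptr_\tau^{-1}A(X_\tau(y))]$ is smooth and harmonic for the connection Laplacian on $B$, and $|T-A|\leq\kappa$. By It\^o's isometry for the martingale $\ptr_t^{-1}T(X_t)$, the function $v(y)=\E\int_0^\tau|\nabla T|^2(X_t(y))\,dt$ is at most $\kappa^2$. Since $\Delta v=-2|\nabla T|^2$, integration by parts gives
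\[
\int|\nabla T|^2\phi^2\leq\kappa^2\int\frac{-\Delta v}{v+\kappa^2}\,\phi^2\leq\kappa^2\int|d\phi|^2.\qedhere
\]
\end{proof}

For a ball $B=B_r=B_r(x)$ we write $\|f\|_{q,r}=(\fint_B|f|^q)^{1/q}$ and $\|f\|_B=\|f\|_r=\|f\|_{2,r}$. A \emph{cut-off function} for $B_r$ is a function $\chi\in C_c^\infty(B_r;[0,1])$ with $\chi=1$ on $B_{r/2}$ and $|d\chi|\leq4/r$. Let $\eps_0=\eps_0(n,m,\lambda)\in(0,1)$ be small. We call $B_r$ \emph{admissible} if $B_{10r}\neq M$ and $\Ric\geq-K$ on $B_{10r}$ with $Kr^2\leq\eps_0^2$. Every ball $B_s(y)$ with $\rho(x,y)+s\leq r$ is then admissible too, and will be called a \emph{sub-ball}.

We need three standard facts about admissible balls. Set $\nu=\max\{n,3\}$. First, by the Bishop--Gromov theorem,
\begin{equation}\label{eq:doubling}
\vol B_r(x)\leq C(r/s)^n\vol B_s(y),\qquad y\in B_r(x),\ s\leq r.
\end{equation}
This will often be used without comment. Second, the local Sobolev inequality \cite{SC} and the Dirichlet Poincar\'e inequality \cite{LS}, for which we assumed $B_{10r}\neq M$, give
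\begin{equation}\label{eq:sobolev}
\|\xi\|_r\leq\|\xi\|_{2\nu/(\nu-2),r}\leq Cr\|\nabla\xi\|_r,\qquad\xi\in H_0^1(B_r).
\end{equation}
This applies to tensors as well as functions, since $|d|\xi||\leq|\nabla\xi|$. Third, for a function or a $1$-form $W$,
\begin{equation}\label{eq:moser}
\|W\|_{q',r/2}\leq C\left(\|W\|_r+r^2\|\Delta W\|_{q,r}\right),\qquad2\leq q\leq q'\leq\infty,\quad\frac1q-\frac1{q'}\leq\frac1\nu.
\end{equation}
Indeed, $\Delta|W|\geq-K|W|-|\Delta W|$ by the Weitzenb\"ock formula and Kato's inequality. By \eqref{eq:sobolev}, the Dirichlet Green operator $G$ of $-\Delta-K$ on $B_r$ maps $L^q$ to $L^{q'}$ with norm at most $Cr^2$. Moser's mean value inequality then applies to the subsolution $|W|-G|\Delta W|$.

\subsection{}
The following quantitative form of Chern's theorem holds on every Riemannian manifold. Write
\[
Q(\xi,\eta)=\int\langle d\xi,d\eta\rangle+\langle\delta\xi,\delta\eta\rangle.
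\]

\begin{lemma}\label{lem:comm}
Suppose $A$ is a smooth field of endomorphisms of $\Lambda^kT^*M\otimes\R^m$, with adjoint $A^*$. If $\xi,\eta\in H^1_{\rm loc}$ are $k$-forms and one of them has compact support, then
\[
|Q(A\xi,\eta)-Q(\xi,A^*\eta)|\leq C(n,m)\int|\nabla A|\left(|\nabla\xi||\eta|+|\xi||\nabla\eta|\right).
\]
\end{lemma}

\begin{proof}
By density we may take $\xi$ and $\eta$ smooth. Set $c_{ij}=e^i\wedge\iota_{e_j}$ and let $R_{ij}=\nabla^2_{e_i,e_j}-\nabla^2_{e_j,e_i}$ act on forms. The Weitzenb\"ock formula states that
\[
Q(\xi,\eta)=\int\langle\nabla\xi,\nabla\eta\rangle+\langle\mathscr R_k\xi,\eta\rangle,\qquad\mathscr R_k=-\sum_{i,j}c_{ij}R_{ij},
\]
where $\mathscr R_0=0$ and $\mathscr R_1=\Ric$. Hence $Q(A\xi,\eta)-Q(\xi,A^*\eta)$ equals
\[
\int\sum_i\Big(\langle(\nabla_iA)\xi,\nabla_i\eta\rangle-\langle(\nabla_iA)\nabla_i\xi,\eta\rangle\Big)+\int\langle[\mathscr R_k,A]\xi,\eta\rangle,
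\]
and only the last integral needs attention. Curvature acts on forms as a derivation, so $R_{ij}=\sum_{a,b}r_{ijab}c_{ab}$ with $r_{ijab}=\langle R(e_i,e_j)e_b,e_a\rangle$. The pair symmetry $r_{ijab}=r_{abij}$ gives
\[
[\mathscr R_k,A]=-\sum_{i,j,a,b}r_{ijab}\big(c_{ij}[c_{ab},A]+[c_{ij},A]c_{ab}\big)=-\sum_{i,j}\big(c_{ij}[R_{ij},A]+[R_{ij},A]c_{ij}\big).
\]
By the Ricci identity, $[R_{ij},A]=\nabla^2_{e_i,e_j}A-\nabla^2_{e_j,e_i}A$. As the tensor $c$ is parallel, it follows that
\[
[\mathscr R_k,A]=\sum_i(\nabla_{e_i}V)(e_i),\qquad V(e_i)=\sum_j\big((c_{ji}-c_{ij})\nabla_jA+(\nabla_jA)(c_{ji}-c_{ij})\big).
\]
Since $|V|\leq C|\nabla A|$, an integration by parts completes the proof.
\end{proof}

From here up to and including Proposition \ref{prop:decay}, we assume:
\begin{equation}\label{eq:standing}
B_r\text{ is admissible},\quad A\text{ is smooth and $\lambda$-elliptic on }B_r,\quad\eps:=[A]_{B_r}\leq\eps_0.
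\end{equation}
These assumptions pass to $A^*$ and to sub-balls. In the proofs we rescale so that $r=1$, and normalize the measure so that $\vol B_1=1$. By \eqref{eq:sobolev},
\begin{equation}\label{eq:form}
\big\||\nabla A||\xi|\big\|_r\leq C\eps\|\nabla\xi\|_r
\end{equation}
for all $\xi\in H^1$ with compact support in $B_r$. Also, testing the equation $L_Aw=0$ with $\chi^2w$ gives Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
\|\chi\,dw\|_r\leq C\big\||d\chi||w|\big\|_r,\qquad\chi\in C_c^\infty(B_r;\R).
\end{equation}

\begin{lemma}\label{lem:gaffney}
For every $1$-form $\xi\in H^1$ with compact support in $B_r$,
\[
r^{-1}\|\xi\|_r+\|\nabla\xi\|_r\leq C\left(\|d\xi\|_r+\|\delta(A\xi)\|_r\right).
\]
\end{lemma}

\begin{proof}
Let $S$ be the positive square root of $(A+A^*)/2$, so that $|\nabla S|\leq C|\nabla A|$. By Lemma \ref{lem:comm} and \eqref{eq:form}, both $Q(A\xi,\xi)-Q(A^*\xi,\xi)$ and $Q(S^2\xi,\xi)-Q(S\xi,S\xi)$ are at most $C\eps\|\nabla\xi\|_1^2$ in absolute value. Using $\Ric\geq-K$, then \eqref{eq:sobolev} and \eqref{eq:form}, we obtain
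\[
Q(A\xi,\xi)\geq\|\nabla(S\xi)\|_1^2-K\|S\xi\|_1^2-C\eps\|\nabla\xi\|_1^2\geq(\lambda-C\eps_0)\|\nabla\xi\|_1^2.
\]
On the other hand, $\|d(A\xi)\|_1+\|\delta\xi\|_1\leq C\|\nabla\xi\|_1$, so the definition of $Q$ gives
\[
Q(A\xi,\xi)\leq C\|\nabla\xi\|_1\left(\|d\xi\|_1+\|\delta(A\xi)\|_1\right).
\]
The claim follows if $\eps_0$ is small.
\end{proof}

We now fix $\eps_0$ so small that the above also holds with $\lambda/2$ in place of $\lambda$. Suppose $\beta\in L^2(B_r)$ is a closed $1$-form with $\delta(A\beta)\in L^2(B_r)$. The operator $\beta\mapsto(d\beta,\delta(A\beta))$ has injective symbol, so $\beta\in H^1_{\rm loc}$. For a cut-off function $\chi$, Lemma \ref{lem:gaffney} yields
\begin{equation}\label{eq:H2}
\|\nabla\beta\|_{r/2}\leq C\|\nabla(\chi\beta)\|_r\leq C\left(r^{-1}\|\beta\|_r+\|\delta(A\beta)\|_r\right).
\end{equation}
For $\beta=du$, the next lemma says that the Laplacian of a solution is almost a solution.

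\begin{lemma}\label{lem:transfer}
Suppose $\beta\in L^2(B_r)$ is closed and $f:=\delta(A\beta)\in L^2(B_r)$. Then $\delta\beta=w+e$ on $B_{r/2}$, where $w$ is smooth and
\[
L_Aw=0,\qquad\|e\|_{r/2}\leq C\left(\|f\|_r+\eps r^{-1}\|\beta\|_r\right).
\]
\end{lemma}

\begin{proof}
Let $v\in C_c^\infty(B_{1/2})$ and let $\chi$ be a cut-off function for $B_1$. Since $\beta$ and $dv$ are closed,
\[
Q(A\chi\beta,dv)=\int\langle f,\delta dv\rangle,\qquad Q(\chi\beta,A^*dv)=-\int\langle\delta\beta,L_{A^*}v\rangle.
\]
By Lemma \ref{lem:comm}, \eqref{eq:form} and \eqref{eq:H2}, these differ by at most $C\eps(\|\beta\|_1+\|f\|_1)\|\nabla dv\|_1$. By Lemma \ref{lem:gaffney} we have $\|\nabla dv\|_1\leq C\|L_{A^*}v\|_1$. Therefore
\[
\left|\int\langle\delta\beta,L_{A^*}v\rangle\right|\leq C\left(\|f\|_1+\eps\|\beta\|_1\right)\|L_{A^*}v\|_1.
\]
Let $e$ be the orthogonal projection of $\delta\beta$ in $L^2(B_{1/2})$ onto the closure of $L_{A^*}C_c^\infty(B_{1/2})$. It satisfies the stated bound. The remainder $w$ solves $L_Aw=0$ in the sense of distributions, and is smooth by elliptic regularity.
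\end{proof}

\begin{lemma}\label{lem:bounded}
Set $\sigma=8^{-n}$. Suppose $w\in L^2(B_r)$ is smooth and $L_Aw=0$. Then $w=W+z$ on $B_{\sigma r}$, where
\[
\sup_{B_{\sigma r}}|W|\leq C\|w\|_r,\qquad\|z\|_{\sigma r}\leq C\eps\|w\|_r.
\]
\end{lemma}

\begin{proof}
Assume $\|w\|_1=1$ and set $w_0=w$. Suppose $L_Aw_j=0$ on $B_{4^{-j}}$ and $\|w_j\|_{4^{-j}}\leq C$, where $j<n$. By \eqref{eq:cacc}, the norm of $dw_j$ on the ball of half the radius is at most $C$. Applying \eqref{eq:H2} and Lemma \ref{lem:transfer} there to $\beta=dw_j$, we find on $B_{4^{-j-1}}$ that
\[
\Delta w_j=w_{j+1}+e_j,\qquad L_Aw_{j+1}=0,\qquad\|w_{j+1}\|_{4^{-j-1}}\leq C,\qquad\|e_j\|_{4^{-j-1}}\leq C\eps.
\]
This defines $w_0,\dots,w_n$ on $B'=B_{4^{-n}}$. Set $z_n=0$, and for $j=n-1,\dots,0$ let $z_j\in H^1_0(B')$ solve $\Delta z_j=z_{j+1}+e_j$. Then $\|z_j\|_{B'}\leq C\eps$ by \eqref{eq:sobolev}. The differences $W_j=w_j-z_j$ satisfy $\|W_j\|_{B'}\leq C$ and $\Delta W_j=W_{j+1}$. Now apply \eqref{eq:moser} to $W_{n-1},\dots,W_0$ in turn, each time halving the radius and lowering $1/q$ by $1/(2n)$. This gives $|W_0|\leq C$ on $B_\sigma$. Take $W=W_0$ and $z=z_0$.
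\end{proof}

\subsection{}
For a distribution $h$ on $B_r$ set
\[
N_r(h)=\sup\left\{\fint_{B_r}\langle h,v\rangle:\ v\in C_c^\infty(B_r),\ \|dv\|_r+r^{-1}\|v\|_r\leq1\right\}.
\]
The definition and \eqref{eq:doubling} imply, for $s\leq r$,
\begin{equation}\label{eq:N}
N_r(h)\leq r\|h\|_r,\qquad N_r(\delta\xi)\leq\|\xi\|_r,\qquad N_s(h)\leq C(r/s)^{n/2}N_r(h).
\end{equation}
The \emph{excess} of a closed form $\beta$ is $\mathcal E(r):=N_r(\delta\beta)$. If $\beta=du$ and $h$ is the harmonic function with $u-h\in H_0^1(B_r)$, then testing with $u-h$ and using \eqref{eq:sobolev} gives
\begin{equation}\label{eq:harm}
\|\beta-\eta\|_r\leq C\mathcal E(r),\qquad\Delta\eta=0\text{ on }B_r,
\end{equation}
for $\eta=dh$. So the excess measures how far $u$ is from being harmonic.

\begin{prop}\label{prop:decay}
Assume \eqref{eq:standing}. Suppose $\beta$ is closed and $\delta(A\beta)=f+\delta F$, with $\beta,f,F\in L^2(B_r)$. Set $Y=\eps\|\beta\|_r+r\|f\|_r+\|F\|_r$.
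\begin{enumerate}[\rm(a)]
\item If $F=0$, then $\delta\beta=W+e$ on $B_{\sigma r/4}$, where
\[
r\sup|W|\leq C(\mathcal E(r)+Y),\qquad r\|e\|_{\sigma r/4}\leq CY.
\]
\item For all $0<\theta\leq\sigma/4$ we have $\mathcal E(\theta r)\leq C\theta\,\mathcal E(r)+C\theta^{-n/2}Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Write $\delta\beta=w+e'$ as in Lemma \ref{lem:transfer}. Then $\|e'\|_{1/2}\leq CY$, and so $N_{1/2}(w)\leq C(\mathcal E(1)+Y)$ by \eqref{eq:N}. Let $\chi$ be a cut-off function for $B_{1/2}$. Inequality \eqref{eq:cacc}, with $\chi^2$ in place of $\chi$, shows that $\|d(\chi^2w)\|_{1/2}\leq C\|\chi w\|_{1/2}$. Hence
\[
\|\chi w\|_{1/2}^2=\fint_{B_{1/2}}\langle w,\chi^2w\rangle\leq CN_{1/2}(w)\,\|\chi w\|_{1/2},
\]
and therefore $\|w\|_{1/4}\leq C(\mathcal E(1)+Y)$. Write $w=W+z$ by applying Lemma \ref{lem:bounded} on $B_{1/4}$, and set $e=e'+z$. The bounds follow because $\eps\mathcal E(1)\leq\eps\|\beta\|_1\leq Y$.

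(b) If $F=0$, this follows from (a) and $\mathcal E(\theta)\leq\theta\|\delta\beta\|_\theta$. In general, the Lax--Milgram lemma provides $\zeta$ in the $L^2$-closure of $dC_c^\infty(B_1)$ with $\delta(A\zeta)=\delta F$ and $\|\zeta\|_1\leq C\|F\|_1$. Apply the case $F=0$ to the closed form $\beta-\zeta$, and use $N_s(\delta\zeta)\leq Cs^{-n/2}\|F\|_1$ for $s=\theta$ and $s=1$.
\end{proof}

The next lemma replaces the telescoping of averages in Campanato's method. Summing differences of harmonic replacements is a known device; see for example \cite{Wang}.

\begin{lemma}\label{lem:sum}
Suppose $B_s$ is admissible, $u\in H^1(B_s)$ and $\beta=du$. Let $s_j=\theta^js$ with $0<\theta\leq1/2$. Then for all $k\geq0$,
\[
\|\beta\|_{s_{k+1}}\leq C_\theta\Big(\|\beta\|_s+\sum_{j=0}^k\mathcal E(s_j)\Big).
\]
\end{lemma}

\begin{proof}
Let $\eta_j$ be given by \eqref{eq:harm} on $B_{s_j}$. By \eqref{eq:moser}, we have $|\eta_0|\leq C\|\beta\|_s$ on $B_{s/2}$ and $|\eta_j-\eta_{j-1}|\leq C_\theta(\mathcal E(s_j)+\mathcal E(s_{j-1}))$ on $B_{s_j/2}$. Summing these inequalities bounds $|\eta_k|$ on $B_{s_{k+1}}$. Finally $\|\beta-\eta_k\|_{s_{k+1}}\leq C_\theta\mathcal E(s_k)$.
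\end{proof}

In the main theorem, $Z$ is a bounded measurable field of linear maps $T^*M\otimes\R^m\to\R^m$, acting by $Zu=Z(du)$. Suprema of $|u|$, $|du|$ and $|Lu|$ are essential suprema.

\begin{thm}\label{thm:main}
Let $D_0\subset D$ be regular domains with $\Ric\geq-K$ on $D$, and let $A$ be $\lambda$-elliptic on $D$ with modulus $\omega$. Suppose either that $L=L_A+Z$ and $u\in H^1_{\rm loc}(D)$, or that $L=L'_A+Z$ and $u\in H^2_{\rm loc}(D)$. For $0<r\leq\rho(D_0,\partial D)$ with $r(\sqrt K+\sup_D|Z|)\leq1$, set
\[
I=\int_0^r\frac{\omega(s)}s\,ds,\qquad\Lambda=\frac1r\sup_D|u|+r\sup_D|Lu|,
\]
and assume both are finite. Then
\begin{equation}\label{eq:C1}
\sup_{D_0}|du|\leq Ce^{CI}\Lambda.
\end{equation}
If moreover $\omega(s)\leq(s/r)^\alpha$ for $s\leq r$, where $0<\alpha<1$, then on every ball $B\subset D_0$ of radius $s$ there is a harmonic function $h$ with
\begin{equation}\label{eq:schauder}
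\sup_B|du-dh|\leq C_\alpha\,(s/r)^\alpha\Lambda.
\end{equation}
\end{thm}

\begin{proof}
Set $\beta=du$, $P=\sup_D|Lu|$ and $\tilde\omega(s)=\omega(s)+s/r$. For a small $\eps_1=\eps_1(n,m,\lambda)$ let $R=r\exp(-(I+1)/\eps_1)$. By monotonicity $\tilde\omega(R)\log(r/R)\leq I+1$, so $\tilde\omega(R)\leq\eps_1$. In particular $R\leq\eps_1r$. Fix $x\in D_0$ and $s\leq R$. If $\eps_1$ is small, then $B_s=B_s(x)$ is admissible and carries a smooth $(\lambda/2)$-elliptic field $T$ with
\[
\sup_{B_s}|A-T|+[T]_{B_s}\leq\tilde\omega(s)\leq\eps_0.
\]
We claim that for $\theta\leq\sigma/8$,
\begin{align}
\mathcal E(\theta s)&\leq C\theta\,\mathcal E(s)+C_\theta\left(\tilde\omega(s)\|\beta\|_s+sP\right),\label{eq:step}\\
\|\beta\|_{R/2}&\leq C\left(R^{-1}\|u\|_R+RP\right).\label{eq:start}
\end{align}

In divergence form we have $\delta(T\beta)=Zu-Lu+\delta((T-A)\beta)$. Thus \eqref{eq:step} is Proposition \ref{prop:decay}(b) for $T$. Inequality \eqref{eq:start} follows by testing the equation with $\chi^2u$, for a cut-off function $\chi$.

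In non-divergence form we have instead the pointwise bound
\[
|\delta(T\beta)|\leq P+C\tilde\omega(s)\left(|\nabla\beta|+s^{-1}|\beta|\right)+C|\nabla T||\beta|.
\]
For $\chi\in C_c^\infty(B_s;[0,1])$ put $H=\|(|d\chi|+\chi/s)\beta\|_s$. By \eqref{eq:form} and Lemma \ref{lem:gaffney},
\[
\|\chi\delta(T\beta)\|_s\leq P+C\tilde\omega(s)\left(\|\nabla(\chi\beta)\|_s+H\right),\qquad\|\nabla(\chi\beta)\|_s\leq C\left(\|\chi\delta(T\beta)\|_s+H\right).
\]
For small $\eps_1$ these combine to give
\begin{equation}\label{eq:nondiv}
\|\chi\delta(T\beta)\|_s\leq C(P+\tilde\omega(s)H),\qquad\|\nabla(\chi\beta)\|_s\leq C(P+H).
\end{equation}
Take $\chi$ to be a cut-off function. Then \eqref{eq:step} follows from the first inequality, Proposition \ref{prop:decay}(b) on $B_{s/2}$ with $F=0$, and \eqref{eq:N}. Next take $s=R$ and $\chi=\phi^2$, for a cut-off function $\phi$. The second inequality in \eqref{eq:nondiv} gives
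\[
\|\phi\beta\|_R^2=\fint_{B_R}\langle u,\delta(\phi^2\beta)\rangle\leq C\|u\|_R\left(P+R^{-1}\|\phi\beta\|_R\right),
\]
which implies \eqref{eq:start}. This proves the claim.

Choose $\theta$ so that $C\theta\leq1/2$ in \eqref{eq:step}, and let $s_j=\theta^jR/2$ and $b_j=\|\beta\|_{s_j}$. Summing \eqref{eq:step} over the radii $s_j$ gives
\[
\sum_{j\leq k}\mathcal E(s_j)\leq2b_0+CRP+C\sum_{j<k}\tilde\omega(s_j)b_j.
\]
By Lemma \ref{lem:sum}, $b_{k+1}$ is at most a constant times the right-hand side. Since $\sum_j\tilde\omega(s_j)\leq C(I+1)$, the discrete Gronwall lemma yields $b_k\leq Ce^{CI}(b_0+RP)$ for all $k$. Inserting \eqref{eq:start} and the value of $R$, we arrive at
\begin{equation}\label{eq:pointwise}
\sup_k\|du\|_{s_k}\leq Ce^{CI}\left(r^{-1}\|u\|_{B_r(x)}+rP\right).
\end{equation}
Lebesgue's differentiation theorem now gives \eqref{eq:C1}.

For the second assertion, note that $I\leq1/\alpha$, so $R$ is comparable to $r$. Choose $\theta$ so small that also $C\theta\leq\theta^{(1+\alpha)/2}$ in \eqref{eq:step}. Then $b_j\leq C_\alpha\Lambda$ and
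\[
\mathcal E(s_{j+1})\leq\theta^{(1+\alpha)/2}\mathcal E(s_j)+C_\alpha(s_j/r)^\alpha\Lambda.
\]
By iteration and \eqref{eq:N}, we get $\mathcal E(t)\leq C_\alpha(t/r)^\alpha\Lambda$ for all $t\leq R/2$ and all centres in $D_0$. Let $B=B_s(x)\subset D_0$. If $s>R/4$, take $h=0$. Otherwise let $h$ be the harmonic replacement of $u$ on $B_{2s}(x)$, so that $\|du-dh\|_{2s}\leq C_\alpha(s/r)^\alpha\Lambda$ by \eqref{eq:harm}. The forms $du-dh$ and $du$ have the same excess on sub-balls of $B_{2s}(x)$. Hence \eqref{eq:schauder} follows from Lemma \ref{lem:sum}, applied to $u-h$ on $B_s(y)$ for each $y\in B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}{\rm(i)}]
We have $\Delta_{\tilde g}=J^{-1}L_A$, where $J$ is the ratio of the volume densities and $A=J\tilde g^{-1}$. The map $\tilde g\mapsto A$ is smooth and $O(n)$-equivariant. Applying it to the symmetric parts of the fields $T$ close to $\tilde g$ in \eqref{eq:omega}, and taking $T=0$ when $\omega$ is not small, shows that the modulus of $A$ is at most $C\omega$. If $B_r(x)=M$, then $M$ is compact and $u$ is constant. Otherwise apply \eqref{eq:C1} on a regular domain lying between $B_{r/4}(x)$ and $B_{r/2}(x)$, and use the Harnack inequality $\sup_{B_{r/2}(x)}u\leq Cu(x)$ of \cite{SC}.
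\end{proof}

\subsection{}
We now show that the Dini condition is needed in non-divergence form. The proof also shows that the dependence of \eqref{eq:C1} on $I$ has to be exponential.

\begin{prop}\label{prop:sharp}
Let $\omega_0$ be concave and nondecreasing on $[0,\infty)$, with $\omega_0(0)=0$ and $\int_0^1\omega_0(s)s^{-1}ds=\infty$. For every $N>0$ there exist a complete metric with $\Ric\geq0$ on $\R^3\times S^2$, a smooth symmetric $\frac1{10}$-elliptic field $A$ with $\omega\leq C\omega_0$, a real smooth function $u$ and a point $x$ such that
\[
L'_Au=0,\qquad|du|(x)>N\sup_{B_1(x)}|u|.
\]
The constant $C$ is absolute. Given $\alpha\in(0,1)$, one can also arrange that $|\ptr_\gamma^{-1}A(\gamma(1))-A(\gamma(0))|\leq\ell(\gamma)^\alpha$ for all minimizing geodesics $\gamma$.
\end{prop}

\begin{proof}
Let $a(t)\leq\min\{\omega_0(t),1/16\}$ be smooth and nondecreasing, zero near $0$ and constant near infinity. We can make $\int_0^1a(t)t^{-1}dt$ as large as we wish. In polar coordinates $(t,\vartheta)$ on $\R^3$, consider
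\[
g=dt^2+h(t)^2g_{S^2}+f(t)^2g_{S^2},\qquad h(0)=0,\quad h'=1-2a,\quad f'/f=a/t.
\]
This metric is smooth and complete, and $7t/8\leq h\leq t$. Its Ricci eigenvalues are
\begin{gather*}
-2\frac{h''}h-2\frac{f''}f=\frac{4a'}h-\frac{2a'}t+\frac{2a(1-a)}{t^2},\\
-\frac{h''}h+\frac{1-h'^2}{h^2}-\frac{2h'a}{ht},\qquad-\frac{f''}f+\frac{1-f'^2}{f^2}-\frac{2h'a}{ht}.
\end{gather*}
The first is nonnegative. So is the second, as $1-h'^2\geq2a$. The third is $f^{-2}+O((1+t)^{-2})$, with an error independent of $f(0)$. Since $f$ grows sublinearly, it is positive if $f(0)>0$ is small.

Let $\Pi$ be the orthogonal projection onto the last factor and $A=\id+9\Pi$. For a tangent vector $v$, the formulae for the connection of a warped product give $|\nabla_vA|\leq C|\Pi v|\,a/t$. Let $B$ be a ball of radius $s$. If $t\geq s$ on $B$, then concavity gives $|\nabla A|\leq C\omega_0(s)/s$ there. Otherwise $t\leq3s$ and $|\nabla A|\leq C\omega_0(s)/t$ on $B$. Moreover $\operatorname{div}(\partial_t/t)\geq1/(2t^2)$, which implies Hardy's inequality $\int\phi^2/t^2\leq16\int|d\phi|^2$. In both cases $[A]_B\leq C\omega_0(s)$, so $\omega\leq C\omega_0$.

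For $\mu\in\{1,10\}$ let $U=U_\mu$ solve
\[
U''+\Big(\frac{2h'}h+\frac{2\mu a}t\Big)U'-\frac2{h^2}\,U=0,\qquad U(t)=t\text{ near }0.
\]
The functions $u_\mu=U_\mu(t)\vartheta_1$ are smooth, with $\Delta u_1=0$ and $L'_Au_{10}=0$. The quotient $y=hU'/U$ equals $1$ near $0$ and satisfies
\[
hy'=(1-y)(2+y)-by,\qquad b=2a(\mu h/t-1).
\]
Since $-1\leq b\leq2$, it stays in $[1/2,2]$. Integrating $(\log(U/h))'=(2a-(1-y))/h$, we find
\begin{equation}\label{eq:U}
\frac{U(t)}{h(t)}=\frac3{2+y(t)}\exp\int_0^t\Big(2a-\frac{by}{2+y}\Big)\frac{ds}h.
\end{equation}
For $\mu=10$ we have $b\geq15a$, so the bracket is at most $-a$. As $U$ is increasing, $u=u_{10}$ satisfies, at any point $x$ with $t=0$,
\[
|du|(x)=1,\qquad\sup_{B_1(x)}|u|\leq U(1)\leq\frac65\exp\Big(-\int_0^1\frac{a(t)}t\,dt\Big).
\]

Finally, the projection of a minimizing geodesic $\gamma$ to the last factor has length at most $\pi$ in the unit sphere, for otherwise $\gamma$ could be shortened. So $A$ changes along $\gamma$ by at most $C\min\{\sup|f'|,\ \ell(\gamma)\sup(a/t)\}$. This is at most $\ell(\gamma)^\alpha$ once $f(0)$ is small enough.
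\end{proof}

\section{Integral estimates}\label{sec:int}

\subsection{}
We turn to inequality \eqref{eq:cz} and its converse. In this section constants may also depend on $p$. The following real variable lemma goes back to Caffarelli and Peral \cite{CP} and Shen \cite{Shen}. We include a proof for our setting, which follows the level set argument of Acerbi and Mingione \cite{AM}.

\begin{lemma}\label{lem:real}
Let $B_R$ be admissible, $p>2$, $0<\tau\leq1$ and $C_0\geq1$. Let $f\in L^2(B_R)$ be locally bounded and $G\in L^p(B_R)$, both nonnegative. Suppose that for every sub-ball $B$,
\[
\big\|(f-C_0\|f\|_B-C_0\|G\|_B)^+\big\|_{\tau B}\leq C_0\|G\|_B+\kappa\|f\|_B,
\]
where $\kappa=\kappa(n,p,C_0)\in(0,1)$ is sufficiently small. Then
\[
\|f\|_{p,R/2}\leq C_{\tau,C_0}\left(\|f\|_R+\|G\|_{p,R}\right).
\]
\end{lemma}

\begin{proof}
Assume $R=1$ and $\vol B_1=1$. Let $H=f^2+\kappa^{-2}G^2$ and $1/2\leq a<b\leq3/4$. By \eqref{eq:doubling}, if $y\in B_a$ and $\tau(b-a)/5\leq s\leq b-a$, then the mean of $H$ over $B_s(y)$ is at most
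\[
t_0^2:=C_\tau(b-a)^{-n}\int_{B_1}H.
\]
Let $t>t_0$. For almost every $y\in B_a$ with $f(y)>t$ there is a largest $s\leq b-a$ for which this mean equals $t^2$, and $s<\tau(b-a)/5$. By Vitali's lemma we can select disjoint balls $B^i$ of this kind such that the balls $5B^i$ cover almost all such $y$.

On $B=(5/\tau)B^i$ we have $\|f\|_B\leq t$ and $\|G\|_B\leq\kappa t$. The hypothesis therefore gives
\[
\int_{5B^i\cap\{f>4C_0t\}}f^2\leq4\int_{5B^i}\big((f-2C_0t)^+\big)^2\leq C_{C_0}\kappa^2t^2\vol B^i\leq2C_{C_0}\kappa^2\int_{B^i\cap\{H>t^2/2\}}H.
\]
Sum over $i$, multiply by $t^{p-3}$ and integrate over $t>t_0$. The result is
\[
\int_{B_a}f^p\leq C_1\kappa^2\int_{B_b}\left(f^p+\kappa^{-p}G^p\right)+C_1t_0^p,\qquad C_1=C_1(n,p,C_0).
\]
Choose $\kappa$ with $C_1\kappa^2\leq1/2$. The standard iteration over $a$ and $b$ \cite[Lemma 6.1]{Giusti} then removes $\int_{B_b}f^p$ from the right-hand side.
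\end{proof}

\begin{thm}\label{thm:cz}
Suppose $\Ric\geq-K$ on $M$, $Kr^2\leq1$ and $1<p<\infty$. Let $0<\lambda\leq1$, let $A$ be a Lipschitz field with $|A\xi|\leq\lambda^{-1}|\xi|$ and $r|\nabla A|\leq1$, and let $L=L_A$ or $L=L'_A$. Then for all $u\in C_c^\infty(M)$,
\begin{equation}\label{eq:cza}
\|Lu\|_{L^p(M)}\leq C\left(\|\Delta u\|_{L^p(M)}+r^{-2}\|u\|_{L^p(M)}\right).
\end{equation}
If $A$ is $\lambda$-elliptic, then also
\begin{equation}\label{eq:czb}
\|\Delta u\|_{L^p(M)}\leq C\left(\|Lu\|_{L^p(M)}+r^{-2}\|u\|_{L^p(M)}\right).
\end{equation}
The constant depends only on $n$, $m$, $\lambda$ and $p$.
\end{thm}

\begin{proof}
Rescale so that $r=1$. By \cite[Theorem 3.2]{CTT},
\[
\|du\|_{L^p(M)}\leq C\left(s^{-1}\|u\|_{L^p(M)}+s\|\Delta u\|_{L^p(M)}\right),\qquad0<s\leq1.
\]
It is thus enough to prove both inequalities with an extra term $C\|du\|_{L^p(M)}$ on the right. In that form the statements for $L_A$ and $L'_A$ are equivalent, since $|L_Au-L'_Au|\leq C|du|$. Those for $L'_A$ are stable under uniform approximation of $A$. So we may take $A$ smooth and $L=L_A$.

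We may also replace $M$ by its product with a circle of length $100$, and $A$ by $A\oplus\id$. Then all balls of radius $s\leq R$ are admissible and satisfy $[A]_{B_s}\leq s\leq\eps_0$, where $R$ is a small constant. We will prove estimates on $B_R(x)$. The theorem follows from them by raising to the power $p$ and integrating over $x\in M$, using \eqref{eq:doubling}. For $p=2$ the required estimates are given by \eqref{eq:H2}, for $A$ and for $\id$.

\emph{Inequality \eqref{eq:czb} for $p>2$.} Let $f=|\Delta u|$ and $G=|L_Au|+|du|$. Apply Proposition \ref{prop:decay}(a) to $\beta=du$ on a ball $B$ of radius $s\leq R$. There $\mathcal E(s)\leq s\|f\|_B$ and $Y\leq2s\|G\|_B$. So the hypothesis of Lemma \ref{lem:real} holds with $\tau=\sigma/4$, even without the term $\kappa\|f\|_B$. That lemma and \eqref{eq:H2} give
\begin{equation}\label{eq:local}
\|f\|_{p,R/4}\leq C\left(\|f\|_{R/2}+\|G\|_{p,R/2}\right)\leq C\|G\|_{p,R}.
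\end{equation}

\emph{Inequality \eqref{eq:cza} for $p>2$.} Now let $f=|L_Au|$ and $G=|\Delta u|+|du|$. Take any ball $B_s$ with $s\leq R$ and $v\in C_c^\infty(B_{s/2})$. By Lemma \ref{lem:comm} for $\xi=du$ and $\eta=dv$,
\[
\left|\fint_{B_{s/2}}\langle L_Au,\Delta v\rangle\right|\leq\|\Delta u\|\,\|L_{A^*}v\|+C\|\nabla du\|\,\|dv\|+C\|du\|\,\|\nabla dv\|,
\]
with all norms taken on $B_{s/2}$. Lemma \ref{lem:gaffney} and \eqref{eq:H2} for the field $\id$ show that $s^{-1}\|dv\|+\|\nabla dv\|\leq C\|\Delta v\|$ and $s\|\nabla du\|\leq C\|G\|_s$. Hence the right-hand side is at most $C\|G\|_s\|\Delta v\|$. Projecting as in Lemma \ref{lem:transfer}, we get $L_Au=h+e$ on $B_{s/2}$, with $h$ harmonic and $\|e\|_{s/2}\leq C\|G\|_s$. By \eqref{eq:moser}, $|h|\leq C(\|f\|_s+\|G\|_s)$ on $B_{s/4}$. So Lemma \ref{lem:real} applies with $\tau=1/4$, and \eqref{eq:local} follows again.

\emph{The case $p<2$.} We show for $\lambda$-elliptic $A$ that
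\begin{equation}\label{eq:small}
\|\nabla du\|_{p,R/8}\leq C\left(\|L_Au\|_{p,R}+\|du\|_{p,R}+\|u\|_{p,R}\right).
\end{equation}
This implies \eqref{eq:czb}. For $A=\id$ it recovers the theorem of \cite{CCT}, which implies \eqref{eq:cza}.

Let $q=p/(p-1)$ and let $F$ be a smooth $2$-tensor with compact support in $B_{R/8}$ and $\|F\|_{q,R}=1$. For each sub-ball $B$ of $B_R$, Lemma \ref{lem:gaffney} and the Riesz representation theorem provide $w_B$ with $\|w_B\|_B\leq C\|F\|_B$ and
\[
\int\langle w_B,L_Av\rangle=\int\langle F,\nabla dv\rangle,\qquad v\in C_c^\infty(B).
\]
Each $w_B$ is smooth. Let $w=w_{B_R}$. Then $L_{A^*}(w-w_B)=0$ on $B$. By Lemma \ref{lem:bounded}, the hypothesis of Lemma \ref{lem:real} holds for $f=|w|$, $G=|F|$ and $\tau=\sigma$, with $CR$ in place of $\kappa$. If $R$ was chosen small enough, it follows that $\|w\|_{q,R/2}\leq C$.

Take $\chi\in C_c^\infty(B_{R/3};[0,1])$ with $\chi=1$ on $B_{R/4}$ and $|d\chi|\leq C$. Since $L_{A^*}w=0$ off the support of $F$, inequality \eqref{eq:pointwise} with $r=R/20$ gives $|dw|\leq C$ on the support of $d\chi$. Now
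\[
\int\langle F,\nabla du\rangle=\int\langle w,L_A(\chi u)\rangle=\int\chi\langle w,L_Au\rangle+\langle A\,du,d\chi\otimes w\rangle-\langle A(d\chi\otimes u),dw\rangle,
\]
and \eqref{eq:small} follows from H\"older's inequality by taking the supremum over $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}{\rm(ii)}]
Write $\Delta_{\tilde g}=J^{-1}L_A$ as before. By Theorem \ref{thm:cz} with $r$ small, the graph norms of the two Laplacians are equivalent on $C_c^\infty(M)$. Both metrics are complete, so this space is a core for both operators in $L^p$ \cite{Str}.
\end{proof}

\subsection{}
The manifolds of Proposition \ref{prop:sharp} also show that H\"older continuity is not enough for Theorem \ref{thm:cz}.

\begin{prop}\label{prop:sharp2}
Let $0<\alpha<1$ and $p\geq3/(1-\alpha)$. Consider complete $5$-manifolds with $\Ric\geq0$ and smooth $\frac1{10}$-elliptic fields $A$ with $\omega(s)\leq Cs^\alpha$, where $C$ is as in Proposition \ref{prop:sharp}. For $L=L'_A$ and $r=1$, neither \eqref{eq:cza} nor \eqref{eq:czb} holds on this class with a uniform constant.
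\end{prop}

\begin{proof}
Use the construction above with $\omega_0(t)=t^\alpha/16$, and let $a$ increase to $\omega_0$ on $(0,1]$. Then $\int_0^1a(t)t^{-1}dt$ stays bounded. By \eqref{eq:U} and $|b|\leq18a$, the functions $U_1'$ and $U_{10}'$ stay between two positive constants on $[0,1]$, and so does $f/f(0)$. Let $v_\mu=\chi(t)u_\mu$, where $\chi$ is a fixed smooth function equal to $1$ for $t\leq1/2$ and to $0$ for $t\geq1$. Then $v_1$, $v_{10}$, $\Delta v_1$ and $L'_Av_{10}$ are uniformly bounded. For $t\leq1/2$, however,
\[
L'_Av_1=18\,\frac at\,U_1'\vartheta_1,\qquad\Delta v_{10}=-18\,\frac at\,U_{10}'\vartheta_1.
\]
The volume density is comparable to $f(0)^2t^2$, and $\int_0^{1/2}(a/t)^pt^2\,dt\to\infty$.
\end{proof}

\section{Extension to differential forms}\label{sec:forms}

\subsection{}
Let $A$ now be a field of endomorphisms of $\Lambda^{k+1}T^*M\otimes\R^m$, and for a $k$-form $\alpha$ set $L_A\alpha=-\delta(A\,d\alpha)$. Ellipticity of $A$ and its modulus $\omega$ are defined as before. The Weitzenb\"ock operators $\mathscr R_k$ were introduced in the proof of Lemma \ref{lem:comm}.

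\begin{thm}\label{thm:forms}
Let $D_0\subset D$ be regular domains, with $\Ric$, $\mathscr R_k$ and $\mathscr R_{k+1}$ bounded below by $-K$ on $D$. Let $A$ be $\lambda$-elliptic on $D$ and let $\alpha$ be a $k$-form with $\alpha,d\alpha\in L^2_{\rm loc}(D)$. If $0<r\leq\rho(D_0,\partial D)$ and $Kr^2\leq1$, then
\[
\sup_{D_0}|d\alpha|\leq C\exp\left(C\int_0^r\frac{\omega(s)}s\,ds\right)\left(\frac1r\sup_D|\alpha|+r\sup_D|L_A\alpha|\right),
\]
where $C=C(n,m,\lambda)$.
\end{thm}

\begin{proof}
We repeat Section \ref{sec:main} with $k$-forms in place of functions and $(k+1)$-forms in place of $1$-forms. The lower bounds on $\mathscr R_k$ and $\mathscr R_{k+1}$ are added to the definition of an admissible ball. Then \eqref{eq:moser} holds in both degrees, and by \eqref{eq:sobolev} so does
\begin{equation}\label{eq:coercive}
r^{-2}\int|\xi|^2+\int|\nabla\xi|^2\leq C\,Q(\xi,\xi),\qquad\xi\in H_0^1(B_r).
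\end{equation}
Lemma \ref{lem:comm} was proved in all degrees. Inequality \eqref{eq:cacc}, Lemma \ref{lem:gaffney} and \eqref{eq:H2} keep their proofs. Three steps need a further argument.

First, $L_A$ is no longer elliptic. But in Lemma \ref{lem:transfer} the form $\delta\beta$ and all forms $L_{A^*}v$ are coclosed, and hence so is $w$. Thus $w$ solves $L_Aw-d\delta w=0$. This system is strongly elliptic, because
\[
\langle A(\zeta\wedge w),\zeta\wedge w\rangle+|\iota_\zeta w|^2\geq\lambda|\zeta|^2|w|^2,\qquad\zeta\in T^*M.
\]
So Lemma \ref{lem:transfer} holds, with the additional conclusion $\delta w=0$.

Second, in Lemma \ref{lem:bounded} we add the hypothesis $\delta w=0$. All the forms $w_j$ are then coclosed, so $\Delta w_j=-\delta dw_j$ as before. The Dirichlet problems for the $z_j$ are solved using \eqref{eq:coercive}. The lemma is applied only to the form $w$ produced by Lemma \ref{lem:transfer}, so Proposition \ref{prop:decay} follows with the same proof.

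Third, we must find the form $\eta$ in \eqref{eq:harm}. Let $\beta\in L^2(B_r)$ be a closed $(k+1)$-form and $\xi$ a smooth $(k+1)$-form with compact support in $B_r$. By orthogonality $\|d\delta\xi\|_r\leq\|\Delta\xi\|_r$, and \eqref{eq:coercive} implies $\|\delta\xi\|_r\leq Cr\|\Delta\xi\|_r$. Taking $v=\delta\xi$ in the definition of the excess, we obtain
\[
\left|\fint_{B_r}\langle\beta,\Delta\xi\rangle\right|=\left|\fint_{B_r}\langle\beta,d\delta\xi\rangle\right|\leq C\mathcal E(r)\|\Delta\xi\|_r.
\]
Hence the component $\eta$ of $\beta$ orthogonal to $\Delta C_c^\infty(B_r)$ satisfies \eqref{eq:harm}.

Lemma \ref{lem:sum} uses only \eqref{eq:harm} and \eqref{eq:moser}. The proof of \eqref{eq:C1} in divergence form now applies to $\beta=d\alpha$ without change.
\end{proof}

\subsection{}
In contrast with the estimate for the Hodge Laplacian in \cite[Theorem 4.1]{CTT}, Theorem \ref{thm:forms} uses no upper bound on a Weitzenb\"ock operator. In dimension three, $\mathscr R_2$ is conjugate to $\mathscr R_1=\Ric$ by the Hodge star. The case $k=1$ therefore bounds $\operatorname{curl}E$ for solutions of the Maxwell system $\operatorname{curl}(A\operatorname{curl}E)=f$, with a constant that depends on the geometry only through a lower bound on the Ricci curvature.

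\end{document}
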